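\documentclass[10pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\intc}{\operatorname{Int}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A short construction of complete proper minimal disks\\ in convex domains of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mart\'{\i}n and Morales proved that every convex domain of $\R^3$ contains a complete properly immersed minimal disk, and that such disks approximate any compact minimal disk in the domain. We give a short, self-contained proof of both statements. It repeats one explicit deformation of the spinor Weierstrass data. The deformation pushes the boundary of the disk outwards, and the same push turns out to supply the length needed for completeness. No labyrinths, Runge or Mergelyan theorems, or exposing of boundary points are needed.
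\end{abstract}

\section{Introduction}\label{sec:intro}

The Calabi--Yau problem began with the question of whether a complete minimal surface in $\R^3$ can be bounded, or can at least have a bounded coordinate without being flat. For embedded surfaces of finite topology the answer is negative, by the work of Colding and Minicozzi \cite{cm}. Immersed surfaces behave very differently. Jorge and Xavier \cite{jx} found a complete nonflat minimal disk in a slab, and Nadirashvili \cite{nadi} found one in a ball. Both constructions apply Runge's theorem on a labyrinth of compact sets. Mart\'{\i}n and Morales \cite{mm} then obtained disks that are also \emph{proper} in a prescribed convex domain, meaning that compact subsets of the domain have compact preimages.

\begin{theoremA}[\cite{mm}]
Every convex domain $B\subset\R^3$, bounded or not and with arbitrary boundary, admits a complete proper conformal minimal immersion $\psi:\D\to B$ of the open unit disk.
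\end{theoremA}

They deduced this from an approximation theorem. To state it, write $\intc\Gamma$ for the bounded domain enclosed by a Jordan curve $\Gamma\subset\C$, and put $D_{-t}=\{x\in D:\dist(x,\partial D)>t\}$.

\begin{theoremB}[{\cite[Theorem 3]{mm}}]
Let $D\subset D'$ be convex domains of $\R^3$, with $D$ bounded. Let $X:\D\to\R^3$ be a conformal minimal immersion and $\Gamma\subset\D$ a Jordan curve with $X(\Gamma)\subset\partial D$. Given $\delta>0$, there are a simply connected domain $\Omega$, with $\Gamma\subset\Omega\subset\D$, and a complete proper conformal minimal immersion $\psi:\Omega\to D'$ such that
\begin{enumerate}[\rm (a)]
\item $\|\psi-X\|<\delta$ on $\intc\Gamma$;
\item $\psi(\Omega\setminus\intc\Gamma)\subset D'\setminus D_{-2\delta}$.
\end{enumerate}
\end{theoremB}

In \cite{mm} the boundary of $D$ is also assumed to be analytic, but we shall not need this.

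These theorems were extended to arbitrary topology by Ferrer, Mart\'{\i}n and Meeks \cite{fmm}; see also Alarc\'on and L\'opez \cite{al}. The work closest to ours is based on the Riemann--Hilbert method of Alarc\'on and Forstneri\v{c} \cite{af}. With it, Alarc\'on, Drinovec Drnov\v{s}ek, Forstneri\v{c} and L\'opez treated all bordered Riemann surfaces, first in convex domains \cite{adfl1} and then in minimally convex ones \cite{adfl2}. Like the proof in \cite{mm}, their proofs alternate between two procedures. One moves the boundary of the surface outwards. The other increases the intrinsic distance to the boundary: it attaches arcs to the surface, absorbs them by Mergelyan approximation and the exposing of boundary points \cite{fw}, and then solves Riemann--Hilbert problems between the arcs. An account is given in \cite{afl}, and the recent paper \cite{af2} uses the same tools.

The purpose of this paper is to prove Theorems A and B without the second procedure. We use two lemmas. Lemma \ref{lem:push} moves each boundary point of a minimal disk a prescribed distance $h$ within a prescribed plane, by adding a term $\sqrt{2k+1}\,z^kP(z)$ to the spinor of the disk. This formula and the estimate for the position of the new disk are taken from \cite[Lemma 3.1]{af} and \cite[Lemma 3.1]{adfl1}; we prove the case we need. What we add is an estimate for the new metric: \emph{every} curve crossing a thin boundary annulus has length at least $\min h$, up to an arbitrarily small error.

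Lemma \ref{lem:convex} provides a convex exhaustion function $\rho$ of the domain. A short step of length $h$ tangent to a level set raises $\rho$ by at least $h^2$ and by at most $h$. When such steps are repeated, the lower bound drives $\rho$ to infinity along the boundary of the disk, which gives properness. The upper bound then forces the sum of the step lengths to diverge, which gives completeness. A single recursion therefore suffices, and it applies directly to unbounded and nonsmooth domains.

Three further ideas come from earlier work. Pushing the boundary of a disk tangentially to the level sets of an exhaustion function is a standard way to obtain proper holomorphic disks \cite{fg}, and was applied to minimal surfaces in \cite{adfl2}. Playing a first order gain in length against a second order outward motion is Nadirashvili's idea \cite{nadi}. Obtaining completeness from rapidly oscillating terms is in the spirit of Jones's complete bounded holomorphic disks \cite{jones}.

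As in \cite{mm}, Theorem A has a consequence for the type problem. An open region is called \emph{universal} \cite{mp} if every complete connected minimal surface properly immersed in it is recurrent or, when it has boundary, parabolic. Since $\D$ is hyperbolic, no convex domain is universal.

\section{Preliminaries and Notation}\label{sec:pre}

We write $\T=\partial\D$ and $\A_r=\{z\in\C: r\le|z|\le1\}$ for $0<r<1$. The Euclidean norm of $\R^n$ or $\C^n$ is denoted by $\|\cdot\|$. A map on $\cD$ is called holomorphic, or a conformal minimal immersion, if it is so on a neighborhood of $\cD$.

\subsection{Minimal surface background}

The quadratic map
$$Q(p,q)=\big(p^2-q^2,\ {\rm i}(p^2+q^2),\ 2pq\big)$$
is a two-sheeted holomorphic covering from $\C^2\setminus\{0\}$ onto the cone of null vectors $\{\zeta\in\C^3\setminus\{0\}:\zeta_1^2+\zeta_2^2+\zeta_3^2=0\}$. Its fibers are the pairs $\pm s$, and $\|Q(s)\|=\sqrt2\,\|s\|^2$. The real and imaginary parts of a null vector are orthogonal and have equal length, so
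\begin{equation}\label{eq:norm}
\|\re(w\,Q(s))\|=|w|\,\|s\|^2\qquad(w\in\C,\ s\in\C^2).
\end{equation}
By the Weierstrass representation \cite{oss} and the simple connectivity of the disk, the conformal minimal immersions $X:\cD\to\R^3$ are exactly the maps
$$X(z)=X(0)+\re\int_0^z Q(s(w))\,dw,$$
where the \emph{spinor} $s:\cD\to\C^2$ is holomorphic and nowhere zero. By \eqref{eq:norm}, the induced length element is $\lambda_X|dz|$ with $\lambda_X=\|s\|^2$.

We measure the width of an annulus by
$$W_X(r,r')=\int_r^{r'}\min_{|z|=u}\lambda_X(z)\,du .$$
Since $|dz|\ge\big|d|z|\big|$, any curve joining the circles $|z|=r$ and $|z|=r'$ has length at least $W_X(r,r')$. In particular, a conformal immersion $\psi$ of $\D$ is complete if $W_\psi(r,1)=\infty$ for some $r<1$.

\subsection{Background on convex geometry}

Let $K\subset\R^3$ be a nonempty compact convex set. Let $d_K(x)$ be the distance from $x$ to $K$, and $\pi(x)$ the point of $K$ nearest to $x$. The map $\pi$ is continuous, and $\langle x-\pi(x),\pi(x)-y\rangle\ge0$ for all $y\in K$. For all $x,v\in\R^3$ we have
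\begin{equation}\label{eq:dist}
0\le d_K^2(x+v)-d_K^2(x)-2\langle x-\pi(x),v\rangle\le\|v\|^2 .
\end{equation}
The upper bound follows from $d_K(x+v)\le\|x+v-\pi(x)\|$. For the lower bound, take $y=\pi(x+v)$ and expand the squared norm of $x+v-y=(x-\pi(x))+(v+\pi(x)-y)$. Thus $d_K^2$ is a convex $C^1$ function with gradient $2(x-\pi(x))$.

\section{Preliminary Lemmas}\label{sec:lemmas}

The first lemma describes the deformation. The second one provides the planes and the step lengths to which it will be applied.

\begin{lemma}\label{lem:push}
Let $X:\cD\to\R^3$ be a conformal minimal immersion, let $0<r<1$, and let $N:\A_r\to\R^3\setminus\{0\}$ and $h:\A_r\to(0,\infty)$ be continuous. For every $\varepsilon>0$ there are a conformal minimal immersion $Y:\cD\to\R^3$ and a map $v:\A_r\to\R^3$ such that:
\begin{enumerate}[\rm ({a}.1)]
\item $v\perp N$ and $\|v\|\le h$ on $\A_r$, and $\|v\|=h$ on $\T$;
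\item $\|Y-(X+v)\|<\varepsilon$ on $\A_r$;
\item $\|Y-X\|<\varepsilon$ and $|\lambda_Y-\lambda_X|<\varepsilon$ for $|z|\le r$;
\item $W_Y(r,1)>\min_\T h-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:convex}
Let $B\subset\R^3$ be a convex domain, and let $K,L\subset B$ be disjoint nonempty compact sets, with $K$ convex. There are a $C^1$ function $\rho:B\to[0,\infty)$, with compact sublevel sets $\{\rho\le c\}$, and a continuous strictly decreasing function $R:[0,\infty)\to(0,\infty)$ such that:
\begin{enumerate}[\rm ({b}.1)]
\item $\max_K\rho<\min_L\rho$, and $\nabla\rho\neq0$ wherever $\rho>\max_K\rho$;
\item if $x\in B$, $v\perp\nabla\rho(x)$ and $\|v\|\le R(\rho(x))$, then $x+v\in B$ and
$$\rho(x)+\|v\|^2\le\rho(x+v)\le\rho(x)+\|v\|;$$
\item the functions $u+R(u)^2$ and $u+R(u)$ are strictly increasing.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:push}}

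Let $s$ be a spinor of $X$. We first describe the planes $N^\perp$ by a spinor as well. They form an oriented plane bundle over an annulus, and such a bundle has a continuous orthonormal frame $e_1,e_2$. The vectors $h(e_1+{\rm i}e_2)$ are null. A local solution $t$ of $Q(t)=h(e_1+{\rm i}e_2)$, continued once around $\A_r$, returns as $t$ or as $-t$. In the second case we multiply it by $\sqrt{z/|z|}$, which also changes sign. Either way we get a continuous map $t:\A_r\to\C^2$ with
\begin{equation}\label{eq:t}
\|t\|^2=h,\qquad \re(w\,Q(t))\perp N\quad\text{for all }w\in\C.
\end{equation}

Trigonometric polynomials are dense in the continuous functions on $\T$. So there is a Laurent polynomial $P$ with values in $\C^2$ such that
\begin{equation}\label{eq:P}
\|Q(P)-Q(t)\|<\varepsilon/2,\qquad \|P\|^2>\mu:=\min_\T h-\varepsilon/2
\end{equation}
on $\T$. Adding a small constant vector to $P$, we may assume that $\det(s(1),P(1))\ne0$. Then the holomorphic function $\det(s,P)$ has only finitely many zeros in $\A_r$. By continuity, \eqref{eq:P} holds on $\A_{r'}$ for some $r'\in(r,1)$.

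For a large integer $k$, put $m=2k+1$ and define
$$\sigma_k=\sqrt m\,z^kP,\qquad Y(z)=X(0)+\re\int_0^zQ(s+\sigma_k)\,dw,\qquad v=\re\big(z^mQ(t)\big).$$
Below, $C$ denotes constants independent of $k$, and limits are taken as $k\to\infty$. Fix $\ell$ such that $z^\ell P$ is a polynomial. For $k>\ell$, the map $\sigma_k$ is a polynomial and $\|\sigma_k(z)\|\le C\sqrt m\,|z|^{k-\ell}$ on $\cD$. Hence $\sigma_k\to0$ uniformly on compact subsets of $\D$, and
\begin{equation}\label{eq:small}
\int_0^1\max_{|z|=u}\|\sigma_k(z)\|\,du\le\frac{C\sqrt{2k+1}}{k-\ell+1}\longrightarrow0 .
\end{equation}
We check that $Y$ and $v$ have the required properties when $k$ is large.

\paragraph{$Y$ is an immersion.}
For large $k$, the map $s+\sigma_k$ has no zero with $|z|\le r$. A zero in $\A_r$ must be one of the finitely many zeros of $\det(s,P)$. At each of these points $s\neq0$, while $\|\sigma_k\|=\sqrt m\,|z|^k\|P\|$ tends either to $0$ or to $\infty$. So for large $k$ none of them is a zero of $s+\sigma_k$.

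\paragraph{Statements (a.1) and (a.3).}
By \eqref{eq:norm} and \eqref{eq:t}, we have $v\perp N$ and $\|v\|=|z|^mh$. This gives (a.1). Statement (a.3) holds because $\sigma_k\to0$ uniformly for $|z|\le r$.

\paragraph{Statement (a.2).}
As $Q$ is quadratic and $s$ is bounded,
$$\|Q(s+\sigma_k)-Q(s)-Q(\sigma_k)\|\le C\|\sigma_k\|.$$
By \eqref{eq:small}, the integral of this error along the segment $[0,z]$ tends to zero uniformly in $z\in\cD$. Next, write $Q(P)$ as a finite sum $\sum_j\gamma_jz^j$. Then $Q(\sigma_k)=mz^{m-1}Q(P)$ gives
$$\int_0^zQ(\sigma_k)\,dw=\sum_j\frac m{m+j}\,\gamma_jz^{m+j}=z^mQ(P)+O(1/m)$$
uniformly on $\cD$. Therefore
$$Y-(X+v)=\re\big(z^m(Q(P)-Q(t))\big)+o(1)$$
uniformly on $\A_r$. The first term on the right has norm less than $\varepsilon/2$ on $\A_{r'}$, by \eqref{eq:P}, and tends to zero uniformly for $r\le|z|\le r'$. This proves (a.2).

\paragraph{Statement (a.4).}
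On $\A_{r'}$, the second inequality in \eqref{eq:P} gives
$$\lambda_Y=\|s+\sigma_k\|^2\ge\|\sigma_k\|^2-2\|s\|\,\|\sigma_k\|\ge\mu\,m|z|^{m-1}-C\|\sigma_k\|.$$
Take the minimum over each circle, integrate, and use \eqref{eq:small} again:
$$W_Y(r,1)\ge W_Y(r',1)\ge\mu\big(1-(r')^m\big)-o(1).$$
The right side tends to $\mu=\min_\T h-\varepsilon/2$. This proves (a.4) and the lemma. \qed

\subsection{Proof of Lemma \ref{lem:convex}}

Exhaust $B$ by nonempty compact convex sets $K_1,K_2,\ldots$, each contained in the interior of the next. For example, take the sets $\{x:\|x\|\le j,\ \dist(x,\R^3\setminus B)\ge1/j\}$ for large $j$ and renumber them. Choose $c_j>0$ such that $c_jd_{K_j}^2\ge j$ outside $K_{j+1}$, and define on $B$
$$\rho(x)=\|x\|^2+c_0\,d_K^2(x)+\sum_{j\ge1}c_j\,d_{K_j}^2(x).$$
On $K_i$ the terms with $j\ge i$ vanish, together with their gradients. So the sum is locally finite and $\rho$ is $C^1$. If $c<j$, then $\{\rho\le c\}$ is a closed subset of $K_{j+1}$, hence compact. Since $d_K$ vanishes on $K$ and has a positive minimum on $L$, we can fix $c_0>0$ so large that $\max_K\rho<\min_L\rho$.

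Applying \eqref{eq:dist} term by term, we find constants $C_i$ such that
\begin{equation}\label{eq:rho}
\|v\|^2\le\rho(x+v)-\rho(x)-\langle\nabla\rho(x),v\rangle\le C_i\|v\|^2\qquad\text{if }x,\,x+v\in K_i .
\end{equation}
By the first inequality, a critical point of $\rho$ is a global minimum. This completes (b.1).

We define $R$ first at $n=0,1,2,\ldots$ Choose $i$ such that $\{\rho\le n+1\}$ lies in the interior of $K_i$. Take $R(n)>0$ smaller than $1/2$, than $1/C_i$, than the distance from $\{\rho\le n+1\}$ to $\R^3\setminus K_i$, and, if $n\geq1$, than $R(n-1)$. Extend $R$ linearly to each interval $[n,n+1]$.

If $n\le\rho(x)\le n+1$ and $\|v\|\le R(\rho(x))$, then $\|v\|\le R(n)$. Hence $x$ and $x+v$ lie in $K_i$, and $C_i\|v\|^2\le\|v\|$. So (b.2) follows from \eqref{eq:rho}. Finally, $0<R<1/2$ and the slopes of $R$ lie in $(-1/2,0)$, which gives (b.3). \qed

\section{Proof of the main Theorems}\label{sec:main}

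We first carry out the construction on the unit disk. A change of parameter will then give the version for Jordan curves.

\begin{theorem}\label{th:disk}
Let $B\subset\R^3$ be a convex domain and $K\subset B$ a nonempty compact convex set. Let $X:\cD\to B$ be a conformal minimal immersion with $X(\A_r)\cap K=\emptyset$, where $0<r<1$. For every $\delta>0$ there is a complete proper conformal minimal immersion $\psi:\D\to B$ such that
\begin{enumerate}[\rm (a)]
\item $\|\psi(z)-X(z)\|<\delta$ for $|z|\le r$;
\item $\psi(z)\notin K$ for $r\le|z|<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\rho$ and $R$ from Lemma \ref{lem:convex}, with $L=X(\A_r)$. Choose numbers $a_0,b_0$ such that $\max_K\rho<a_0<\rho\circ X<b_0$ on $\A_r$. Decreasing $\delta$, we may assume that $\max_K\rho<a_0-\delta$. Define
$$a_{n+1}=a_n+R(a_n)^2,\qquad b_{n+1}=b_n+R(b_n).$$
Both sequences increase to infinity, because a finite limit would be a zero of $R$.

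Starting with $X_0=X$ and $r_0=r$, we construct conformal minimal immersions $X_n:\cD\to B$ and radii $r_n\nearrow1$ such that, for all $n\geq0$:
\begin{itemize}
\item[(A$_n$)] $a_n<\rho\circ X_n<b_n$ on $\A_{r_n}$;
\item[(B$_n$)] $\rho\circ X_{n+1}>a_n$ on $\A_{r_n}$;
\item[(C$_n$)] for $|z|\le r_n$, each of the quantities
$$\|X_{n+1}-X_n\|,\qquad|\rho\circ X_{n+1}-\rho\circ X_n|,\qquad|\log\lambda_{X_{n+1}}-\log\lambda_{X_n}|$$
is less than $\delta/2^{n+1}$;
\item[(D$_n$)] $W_{X_{n+1}}(r_n,r_{n+1})>b_{n+1}-b_n$.
\end{itemize}

Property (A$_0$) holds by our choices. Suppose that $X_n$ and $r_n$ satisfy (A$_n$), and write $f=\rho\circ X_n$. Apply Lemma \ref{lem:push} to $X_n$ on $\A_{r_n}$, with
$$N=(\nabla\rho)\circ X_n,\qquad h=R\circ f,$$
and a number $\varepsilon>0$ to be chosen. Note that $N\ne0$ by (b.1). Let $Y$ and $v$ be the resulting maps. By (a.1), (b.2), (b.3) and (A$_n$), the map $X_n+v$ sends $\A_{r_n}$ into $B$, and
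\begin{align*}
a_n<f&\le\rho(X_n+v)\le f+R(f)<b_{n+1}&&\text{on }\A_{r_n},\\
a_{n+1}<f+R(f)^2&\le\rho(X_n+v)&&\text{on }\T.
\end{align*}
The three strict inequalities involve only $f$, so they hold with a margin independent of $\varepsilon$. Moreover, $X_n$ and $X_n+v$ take values in the fixed compact set $X_n(\cD)\cup\{\rho\le b_{n+1}\}$, and $\rho$ is uniformly continuous on a compact neighborhood of this set in $B$. Hence, if $\varepsilon$ is small, (a.2) and (a.3) show that $X_{n+1}:=Y$ maps $\cD$ into $B$, satisfies (B$_n$) and (C$_n$), and has
$$a_{n+1}<\rho\circ X_{n+1}<b_{n+1}\quad\text{on }\T.$$
As $R$ is strictly decreasing, $\min_\T h>R(b_n)=b_{n+1}-b_n$. So for small $\varepsilon$, (a.4) gives
$$W_{X_{n+1}}(r_n,1)>b_{n+1}-b_n .$$
By the last two displays, (A$_{n+1}$) and (D$_n$) hold for any $r_{n+1}\in(\frac{1+r_n}2,1)$ close enough to $1$. This completes the recursion.

By (C$_n$), the harmonic maps $X_n$ converge uniformly on compact subsets of $\D$, and therefore so do their derivatives. Let $\psi$ be the limit. If $|z|\le r_n$, all the points $X_j(z)$ with $j\ge n$ lie in the compact set $\{\rho\le\rho(X_n(z))+\delta\}$. Thus $\psi(\D)\subset B$. Summing the estimates (C$_j$) over $j\ge n$, we get
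\begin{equation}\label{eq:limit}
\|\psi-X_n\|<\delta,\qquad\rho\circ\psi\ge\rho\circ X_n-\delta,\qquad\lambda_\psi\ge e^{-\delta}\lambda_{X_n}\qquad\text{for }|z|\le r_n .
\end{equation}
The properties of $\psi$ now follow.
\begin{itemize}
\item The map $\psi$ is harmonic and conformal, and $\lambda_\psi>0$. So it is a conformal minimal immersion. The case $n=0$ of \eqref{eq:limit} gives (a).
\item By (B$_n$) and \eqref{eq:limit} with index $n+1$, we have $\rho(\psi(z))>a_n-\delta$ for $r_n\le|z|\le r_{n+1}$. Since $a_n-\delta>\max_K\rho$, this gives (b). It also shows that $\rho(\psi(z))\to\infty$ as $|z|\to1$, so $\psi:\D\to B$ is proper.
\item By (D$_n$) and \eqref{eq:limit} with index $n+1$,
$$W_\psi(r,1)=\sum_{n\ge0}W_\psi(r_n,r_{n+1})\ge e^{-\delta}\sum_{n\ge0}(b_{n+1}-b_n)=\infty.$$
So $\psi$ is complete.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{th:jordan}
Let $B\subset\R^3$ be a convex domain and $K\subset B$ a compact convex set. Let $\Gamma\subset\C$ be a Jordan curve, $U$ an open neighborhood of $\overline{\intc\Gamma}$, and $X:U\to\R^3$ a conformal minimal immersion with $X(\Gamma)\subset\overline B\setminus K$. For every $\delta>0$ there are a simply connected domain $\Omega$, with $\overline{\intc\Gamma}\subset\Omega\subset U$, and a complete proper conformal minimal immersion $\psi:\Omega\to B$ such that
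\begin{enumerate}[\rm (a)]
\item $\|\psi-X\|<\delta$ on $\overline{\intc\Gamma}$;
\item $\psi(\Omega\setminus\intc\Gamma)\subset B\setminus K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $G=\intc\Gamma$. If $K$ is empty, replace it by a point of $B\setminus X(\Gamma)$. By the maximum principle, $X(\overline G)\subset\overline B$. A homothety centered at a point of $B$, with ratio slightly less than $1$, maps $X(\overline G)$ into $B$, moves it arbitrarily little, and keeps $X(\Gamma)$ disjoint from $K$. So we may assume that $X(\overline G)\subset B$.

The open set $V=G\cup X^{-1}(B\setminus K)$ then contains $\overline G$. By the Schoenflies theorem, there is a bounded simply connected domain between $\overline G$ and $V$. Restricting its Riemann map to a slightly smaller disk and rescaling, we obtain an injective holomorphic map $F:\cD\to V$ and a radius $r<1$ with $\overline G\subset F(\{|z|<r\})$. The compact set $X(F(\cD)\setminus G)$ contains $X(F(\A_r))$ and is disjoint from $K$. We may assume that $\delta$ is smaller than its distance to $K$.

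Apply Theorem \ref{th:disk} to $X\circ F:\cD\to B$, and call the resulting immersion $\widehat\psi$. Set $\Omega=F(\D)$ and $\psi=\widehat\psi\circ F^{-1}$. Statement (a) is immediate. For (b), let $F(z)\in\Omega\setminus G$. If $|z|\le r$, then $\widehat\psi(z)\notin K$ by Theorem \ref{th:disk}(a) and the choice of $\delta$. If $|z|\ge r$, the same holds by Theorem \ref{th:disk}(b).
\end{proof}

\begin{corollary}
Theorems A and B hold. In particular, no convex domain of $\R^3$ is universal for minimal surfaces.
\end{corollary}

\begin{proof}
For Theorem A, apply Theorem \ref{th:disk} to a small flat round disk in $B$, with $K$ its center and $r=1/2$. For Theorem B, apply Theorem \ref{th:jordan} with $B=D'$, $U=\D$ and $K=\overline{D_{-2\delta}}$. This $K$ is a compact convex subset of $D$, so $X(\Gamma)\subset\partial D\subset\overline{D'}\setminus K$. The last assertion follows from Theorem A, because $\D$ is not recurrent.
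\end{proof}

The other approximation result of Mart\'{\i}n and Morales, \cite[Theorem 2]{mm}, assumes that $X(\Gamma)\subset D\setminus D_{-d}$ and concludes that $\psi(\Omega\setminus\intc\Gamma)$ avoids $D_{-2d-\delta}$. It is the case $K=\overline{D_{-2d-\delta}}$ of Theorem \ref{th:jordan}, which needs no condition relating $d$ to the curvature of $\partial D$.

\end{document}
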